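\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb}
\usepackage[OT2,T1]{fontenc}
\DeclareSymbolFont{cyrletters}{OT2}{wncyr}{m}{n}
\DeclareMathSymbol{\Sha}{\mathalpha}{cyrletters}{"58}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{conjecture}[equation]{Conjecture}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{notation}[equation]{Notation}
\newtheorem{remark}[equation]{Remark}

\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\SL}{SL}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
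\newcommand{\CC}{\mathbb C}
\newcommand{\FF}{\mathbb F}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\triv}{\mathbf 1}
\newcommand{\Sym}{\mathrm S}
\newcommand{\Cy}{\mathrm C}

\begin{document}

\title{Two isogenies and the parity of ranks of elliptic curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of T.~and V.~Dokchitser that an elliptic
curve $E$ over a number field $K$ satisfies the parity conjecture if the
2- and 3-primary parts of $\Sha(E/K(E[2]))$ are finite.
It applies Cassels' formula twice: to a 2-isogeny, and to an isogeny of abelian
fourfolds given by one $4\times4$ matrix. Regulator constants, Kramer--Tunnell
theory and the $p$-parity theorems over totally real fields are not needed.
Automorphic results enter once, for a quadratic twist of analytic rank at most one.
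\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $E$ be an elliptic curve over a number field $K$. Its global root number
$w(E/K)=\prod_v w(E/K_v)$ is a product of local signs, and is expected to be the
sign in the functional equation of $L(E/K,s)$. The conjecture of Birch and
Swinnerton-Dyer then predicts that it determines the Mordell--Weil rank modulo~2:

\begin{conjecture}[Parity Conjecture]
$(-1)^{\rk E/K}=w(E/K)$.
\end{conjecture}

Our aim is a simpler proof of the following theorem of T.~and V.~Dokchitser
(\cite{DD} Thm.~1.2), with no restriction on the field or on the reduction types.

\begin{theorem}[=Thm.~\ref{main}]
\label{imain}
If the $2$- and $3$-primary parts of $\Sha(E/K(E[2]))$ are finite, then
$(-1)^{\rk E/K}=w(E/K)$.
\end{theorem}

\subsection{The method}

Write $E:y^2=g(x)$ with $g$ a monic cubic of discriminant $\Delta$. Put
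$L=K[x]/(g)$, and let $E_\Delta$ be the quadratic twist of $E$ by $\Delta$.
Our starting point is that the matrix
\begin{equation}
\label{matrix}
H=\begin{pmatrix}0&1&1&1\\1&0&-1&1\\1&1&0&-1\\1&-1&1&0\end{pmatrix},
\qquad H^tH=3,
\end{equation}
acting on $E^4$, descends to a $K$-rational isogeny
$$
  f:\ E\times\Res_{L/K}E_\Delta\longrightarrow E_\Delta\times\Res_{L/K}E .
$$
Its composite with its dual is multiplication by 3. So Cassels' formula for
elliptic curves with a 3-isogeny applies to it, and expresses the parity of
$\rk E/K+\rk E_\Delta/L$ as a product of local signs. The curve $E_\Delta/L$
has a 2-isogeny, so the same formula gives the parity of its rank. Subtracting,
we get the parity of $\rk E/K$.

It remains to compare the local signs with root numbers. For $f$ this is a purely
local computation (\S\ref{sthree}). It is short because both sides are trivial
unless $\Gal(K_v(E[2])/K_v)\cong\Sym_3$, and that condition leaves few
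possibilities for the reduction of $E$.

For the 2-isogeny (\S\ref{stwo}) we compute only at infinite places and at odd
places of type $\mathrm I_n$ or $\mathrm I_0^*$. Any other local curve is
approximated by a curve of analytic rank at most 1 over a totally real field.
For that curve the global identity is known, and it forces the local one.

\subsection{Earlier proofs}

The plan of combining a 2-isogeny with a 3-adic statement about $\Sym_3$ is due to
T.~and V.~Dokchitser \cite{Squarity}, who obtained Theorem~\ref{imain} under
hypotheses at the primes above 2 and 3. They removed these hypotheses in \cite{DD}
by deforming to totally real fields. We borrow that idea in \S\ref{stwo}, and the
identity to be proved there was found by them in \cite{Isogroot}.
T.~Dokchitser's notes \cite{Notes} shorten some local computations by making further
use of the deformation. V.~Dokchitser, Green, Konstantinou and Morgan \cite{DGKM}
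prove a variant with a different finiteness hypothesis; they use covers of curves
and quote the 2-isogeny case from \cite{DD}.

The present argument makes three savings over \cite{DD,Notes}.
\begin{enumerate}
\item
The 3-adic half needs no automorphic input. In \cite{DD} it rests on
Nekov\'a\v r's $p$-parity theorem \cite{Nek}, as well as on the case analysis
of \cite{Squarity}. We use two local results instead: Deligne's congruence for
$\varepsilon$-factors and Kobayashi's formula for root numbers.
\item
The 2-adic half tests the local identity on the twist of small analytic rank
itself. In \cite{DD}, following Monsky \cite{Mon}, parity is first carried back
from the twist to the untwisted curve. Omitting this step removes the theorems of
Kramer \cite{Kra} and Kramer--Tunnell \cite{KT}. We also need no case of the
identity in residue characteristic 2 as input.
\item
The matrix $H$ replaces the Brauer relation in $\Sym_3$, its regulator constants
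and the associated isogeny in dimension 8. The final deduction is the same for all
Galois groups of $K(E[2])/K$.
\end{enumerate}
The proof is not elementary. Like \cite{DD}, it relies on the theorems of
Friedberg--Hoffstein and Zhang and on a modularity theorem; see Theorem~\ref{auto}.

Isogenies with $f^tf=p$ in higher dimension were used for parity questions by
Coates, Fukaya, Kato and Sujatha \cite{CFKS}. The use of Deligne's congruence for
dihedral twists follows de La Rochefoucauld \cite{dLR}, who treats the
$p$-parity conjecture for $p\ge5$. The matrix $H$ is the classical conference
matrix of order~4.

\subsection{Notation}

Throughout, $K$ is a number field and $\cK$ a local field of characteristic 0.
The normalised absolute value $|\cdot|$ of $\cK$ is extended to $\bar\cK$.
If $\cK$ is non-Archimedean, it has valuation $v$ and residue field $\FF_q$ of
characteristic $l$.

\medskip\noindent
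\begin{tabular}{ll}
$(a,b)_\cK$ & Hilbert symbol; we often drop the subscript.\\
$E_t$ & quadratic twist of $E$ by $t$.\\
$c(E/\cK)$ & Tamagawa number.\\
$\delta(E/\cK)$ & valuation of the minimal discriminant.\\
$w(E/\cK,\tau)$ & local root number of the twist by an Artin representation $\tau$.\\
$\Res_{L/K}$ & Weil restriction.\\
$f^t$ & dual of an isogeny $f$.
\end{tabular}

\medskip\noindent
Over a product of fields, ranks are added, root numbers are multiplied and
$\Sha$ is the direct sum. We use Tate's algorithm \cite{TatA} and the formal
properties of root numbers \cite{TatN,Roh} freely. Recall that $w(E/\cK)=-1$ if
$\cK$ is Archimedean or the reduction is split multiplicative, that $w(E/\cK)=1$
if it is good or non-split multiplicative, and that $w(E/\cK)=(-1)^{(q-1)/2}$ for
type $\mathrm I_0^*$ when $l$ is odd.

\section{Isogenies and the parity of the rank}
\label{scassels}

Let $A$ and $B$ be products of Weil restrictions of elliptic curves, identified
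with their duals by the natural principal polarisations. Let $f:A\to B$ be an
isogeny with $f^tf=p$, a prime number.

\begin{notation}
If $f$ is defined over a local field or a number field $k$, put
$$
  z(f/k)=\frac{\#\coker(f:A(k)\to B(k))}{\#\ker(f:A(k)\to B(k))},
  \qquad \sigma(f/k)=(-1)^{\ord_p z(f/k)}.
$$
\end{notation}

The next result goes back to Cassels \cite{Cas8}. We include the usual argument.

\begin{proposition}[Cassels' formula]
\label{cassels}
If $f$ is defined over $K$ and $\Sha(A/K)[p^\infty]$ is finite, then
$(-1)^{\rk A/K}=\prod_v\sigma(f/K_v)$.
\end{proposition}

\begin{proof}
The Selmer groups of $f$ and $f^t$ are defined by dual local conditions. So
Poitou--Tate duality (\cite{NSW} Thm.~8.7.9; cf.\ \cite{Mil} \S I.7) and the
descent sequences give
$$
  \prod_v z(f/K_v)
  =\frac{\#\Sel_f}{\#\Sel_{f^t}}\cdot\frac{\#B(K)[f^t]}{\#A(K)[f]}
  =\frac{z(f/K)}{z(f^t/K)}\cdot\frac{\#\Sha(A)[f]}{\#\Sha(B)[f^t]} .
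$$
As $f^tf=p$, we have $z(f/K)z(f^t/K)=p^{\rk A/K}$. It remains to see that the
last fraction is a square.

The map $f^t:\Sha(B)\to\Sha(A)$ has finite kernel, so $\Sha(B)[p^\infty]$ is
finite. The Cassels--Tate pairing makes $\Sha(B)[f^t]$ dual to the cokernel of
$f:\Sha(A)[p^\infty]\to\Sha(B)[p^\infty]$. The fraction therefore equals
$\#\Sha(A)[p^\infty]/\#\Sha(B)[p^\infty]$. By Shapiro's lemma, both groups are
sums of finite $p$-primary parts of $\Sha$ of elliptic curves, and these have
square order \cite{Cas4}.
\end{proof}

The local terms are ratios of volumes. Indeed, $f:A(\cK)\to B(\cK)$ is a local
isomorphism of compact groups, so for a non-zero invariant top form $\Omega$ on $B$,
\begin{equation}
\label{vol}
  z(f/\cK)=\int_{B(\cK)}|\Omega|\ \Big/\int_{A(\cK)}|f^*\Omega| .
\end{equation}
For an elliptic curve over a non-Archimedean field one has (see \cite{TatA})
\begin{equation}
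\label{tate}
  \int_{E(\cK)}|\omega|
  =\frac{c(E/\cK)}{L(E/\cK,1)}\;q^{-\delta(E/\cK)/12}\;|\Delta_\omega|^{-1/12}.
\end{equation}
Here $L(E/\cK,s)$ is the Euler factor, and $\Delta_\omega$ is the discriminant of a
Weierstrass equation with invariant differential $\omega$. By homogeneity, both
formulae also hold for forms defined over $\bar\cK$.

\section{Elliptic curves with a 2-isogeny}
\label{stwo}

\begin{notation}
An elliptic curve with a rational point of order 2 has an equation
$$
  E=E_{a,b}:\ y^2=x^3+ax^2+bx,\qquad d=a^2-4b,\quad bd\ne0.
$$
Its discriminant is $16b^2d$, and $j=256(b+d)^3/b^2d$. Let
$\phi:E\to E'=E_{-2a,d}$ be the isogeny with kernel $\{O,(0,0)\}$; the
discriminant of $E'$ is $256bd^2$. Over $\cK$, put
$$
  h_\cK(a,b)=(a,-bd)_\cK\,(-2,d)_\cK .
$$
If $a=0$, then $-bd$ is a square and the first factor is read as 1.
\end{notation}

We shall prove that for all $\cK$, $a$ and $b$,
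\begin{equation}
\label{star}
  w(E/\cK)=\sigma(\phi/\cK)\,h_\cK(a,b).
\end{equation}
Write $w,\sigma,h$ for the three terms. None of them changes if $a,b$ are replaced
by $ta,t^2b$ with $t$ a square. The following cases, which are among those
in \cite{Isogroot}, are the only ones we compute.

\begin{lemma}
\label{easy}
Formula \eqref{star} holds in each of these cases:
\begin{enumerate}
\item $\cK$ is Archimedean;
\item $l$ is odd, $a=ta_0$ and $b=t^2b_0$, where $t\in\cK^*$, $a_0$ is integral,
and $b_0$ and $d_0=a_0^2-4b_0$ are units;
\item $l$ is odd, $a$ and $b$ are integral, and one of them is a unit.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Here $w=-1$, and $\sigma=-1$ exactly when $\phi$ is onto on $\cK$-points.
This settles $\cK=\CC$. Over $\R$, the map $\phi$ is onto exactly when $E'(\R)$
has no point with $x<0$, that is, when neither of $a\pm2\sqrt b$ is a negative
real number. This means that $b<0$ or that $a,b,d>0$, which is also the condition
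for $h=1$.

For odd $l$, formulae \eqref{vol} and \eqref{tate} give
$\sigma=(-1)^{\ord_2 c'/c}$, where $c$ and $c'$ are the Tamagawa numbers of $E$
and $E'$.

(2) Either $a_0$ is a unit or $-b_0d_0=4b_0^2-a_0^2b_0$ is a square, so
$h=(t,-b_0d_0)$. If $v(t)$ is even, the reduction is good and $w=\sigma=h=1$.
If $v(t)$ is odd, both curves have type $\mathrm I_0^*$ and $w=(t,-1)$. Then
$c$ is 4 or 2 according as $d_0$ is a square or not, and likewise $c'$ with $b_0$
in place of $d_0$. Hence $\sigma=(t,b_0d_0)$, as required.

(3) By (2) we may assume that $m=v(bd)>0$. Then $a$ is a unit, exactly one of
$b,d$ is a unit, and that unit is a square. The two curves have types
$\mathrm I_m$ and $\mathrm I_{2m}$ in some order. If $v(b)=m$, then $h=(a,b)$, and
the reduction is split exactly when $a$ is a square. If $v(d)=m$, then
$h=(-2a,d)$, and it is split exactly when $-2a$ is a square. So in the split case
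$h=1$ and $w=\sigma=-1$. In the non-split case $w=1$ and $h=(-1)^m$; the Tamagawa
numbers are 2 and $\gcd(2,m)$, so $\sigma=(-1)^m$.
\end{proof}

\begin{lemma}
\label{cont}
For non-Archimedean $\cK$, the terms $w$, $\sigma$ and $h$ are locally constant
functions of $a$ and $b$.
\end{lemma}

\begin{proof}
For $h$, note that square classes are open and that $-bd$ is a square for $a$
near 0. For $\sigma$, use \eqref{vol} and \eqref{tate}: we have
$\phi^*(dx/y)=\pm dx/y$, and Tate's algorithm reads the coefficients only to
finite precision.

For $w$ this is well known \cite{Hel,Kis}. If $j$ is not integral, $w$ depends only
on the square class of $-c_6$. Otherwise some substitution over a finite Galois
extension gives $E$ a good model. The same substitution does so for all nearby
curves, with the same reduced curve and the same action of the Weil group on it.
So their Tate modules at primes other than $l$ are isomorphic.
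\end{proof}

We now state the automorphic results that we use.

\begin{theorem}
\label{auto}
Let $K$ be a totally real field.
\begin{enumerate}
\item \textup{(Freitas--Le Hung--Siksek \cite{FLS} Thm.~5.)}
Outside a finite set of $j$-invariants, every elliptic curve over $K$ is modular.
\item \textup{(Friedberg--Hoffstein \cite{FH} Thm.~B.)}
If $E/K$ is modular and $S$ is a finite set of places, there is a $t\in K^*$,
a square in $K_v$ for all $v\in S$, such that $\ord_{s=1}L(E_t/K,s)\le1$.
\item \textup{(Zhang \cite{Zha} Thm.~A.)}
If $E/K$ is modular, has a prime of multiplicative reduction, and
$r=\ord_{s=1}L(E/K,s)\le1$, then $\Sha(E/K)$ is finite and $\rk E/K=r$.
\end{enumerate}
\end{theorem}

\noindent
In (3) we also have $(-1)^r=w(E/K)$, by local-global compatibility \cite{Car}.

\begin{theorem}
\label{twoloc}
Formula \eqref{star} holds over every local field of characteristic $0$.
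\end{theorem}

\begin{proof}
By Lemma~\ref{easy}(1) and scaling, we may assume that $\cK$ is a finite extension
of $\Q_l$ and that $a,b$ are integral. Approximate a defining polynomial of $\cK$
by a rational polynomial of the same degree with only real roots. By Krasner's
lemma this gives a totally real field $K$ with a \emph{single} place $v_0$ above
$l$, and $K_{v_0}\cong\cK$.

Fix an odd prime $u\ne v_0$ of $K$. Choose $b_1\in\cO_K$ close to $b$ at $v_0$ and
divisible by $u$. Then choose $a_1\in\cO_K$ close to $a$ at $v_0$ and congruent to
1 modulo every other prime dividing $b_1$. There are infinitely many such $a_1$,
and $j$ is a non-constant rational function of $a_1$, so we can take
$E_{a_1,b_1}$ to be modular. It has multiplicative reduction at $u$.

Let $S$ consist of $v_0$ and the primes dividing $2b_1(a_1^2-4b_1)$. Take $t$ as in
Theorem~\ref{auto}(2), and put $C=E_{ta_1,t^2b_1}$. By Theorem~\ref{auto}(3),
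$\Sha(C/K)$ is finite and $w(C/K)=(-1)^{\rk C/K}$. Proposition~\ref{cassels} and
Hilbert reciprocity now give
$$
  \prod_v w(C/K_v)=\prod_v\sigma(\phi/K_v)\,h_{K_v}(ta_1,t^2b_1).
$$
Lemma~\ref{easy} matches the factors at the infinite places by (1), at the finite
places outside $S$ by (2), and at the odd places of $S\setminus\{v_0\}$ by (3).

If $l=2$, the only place left is $v_0$. So \eqref{star} holds for $C/K_{v_0}$, and
hence for $E/\cK$ by Lemma~\ref{cont}. If $l$ is odd, the case just proved matches
the factors above 2, and we conclude in the same way.
\end{proof}

\begin{corollary}
\label{twoglo}
Let $E$ be an elliptic curve over a number field $K$ with a $K$-rational point of
order $2$. If $\Sha(E/K)[2^\infty]$ is finite, then $(-1)^{\rk E/K}=w(E/K)$.
\end{corollary}

\begin{proof}
Multiply \eqref{star} over all places, and use Proposition~\ref{cassels} and
Hilbert reciprocity.
\end{proof}

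\section{An isogeny coming from the 2-torsion}
\label{sthree}

\subsection{Construction}

Let $E:y^2=g(x)$ be an elliptic curve over a field $k$ of characteristic 0, with
$g$ a monic cubic of discriminant $\Delta$. Put $L=k[x]/(g)$. Numbering the roots
of $g$ makes $G=\Gal(k(E[2])/k)$ a subgroup of $\Sym_3$. Write $\triv$, $\epsilon$
and $\rho$ for the trivial, sign and 2-dimensional irreducible representations of
$\Sym_3$, and put $\tau=\triv\oplus\epsilon\oplus\rho$.

Let $\gamma\in\Sym_3$ act on $\Z^4=\langle e_0,e_1,e_2,e_3\rangle$ in two ways:
$$
  \alpha(\gamma)e_0=e_0,\quad
  \alpha(\gamma)e_i=\epsilon(\gamma)e_{\gamma(i)}\quad(i=1,2,3),
  \qquad \beta(\gamma)=\epsilon(\gamma)\alpha(\gamma).
$$
Over $\Q$ both are isomorphic to $\tau$. The twists of $E^4$ by $\alpha$ and
$\beta$ are
$$
  A=E\times\Res_{L/k}E_\Delta\qquad\text{and}\qquad B=E_\Delta\times\Res_{L/k}E,
$$
and their polarisations come from the product polarisation on $E^4$.
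The matrix \eqref{matrix} is given by
$$
  He_0=e_1+e_2+e_3,\qquad He_i=e_0+e_{i+1}-e_{i-1},
$$
with the indices $1,2,3$ read cyclically. A 3-cycle preserves the cyclic order
and a transposition reverses it, so $H\alpha(\gamma)=\beta(\gamma)H$. Hence $H$
defines a $k$-rational isogeny $f:A\to B$. Its dual is given by $H^t$, so $f^tf=3$.

\subsection{The local formula}

Now take $k=\cK$, and write $\cL$ for $L$. The permutation representation
$\triv\oplus\rho$ has determinant $\epsilon$, so inductivity of root numbers gives
\begin{equation}
\label{ind}
  w(E/\cK,\tau)=(-1,\Delta)_\cK\;w(E/\cK)\,w(E_\Delta/\cL).
\end{equation}
We need two local results. In the first, $I$ is the inertia group and $\Frob$ a
geometric Frobenius element. The $\varepsilon$-factors are taken with respect to
an additive character of level 0 and the self-dual measure.

\begin{theorem}[Deligne \cite{Del} Thm.~6.5]
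\label{deligne}
Suppose $l\ne3$. Let $U$ be a $3$-adic representation of $\Gal(\bar\cK/\cK)$ on
which $I$ has finite image. Then
$$
  \varepsilon_0(U)=\varepsilon(U)\det(-\Frob\mid U^I)
$$
is a unit of $\bar\Z_3$, and its residue class depends only on the semisimplified
reduction of $U$.
\end{theorem}

\begin{theorem}[Kobayashi \cite{Kob} Thm.~1.1; see also \cite{CKD} \S2.2]
\label{kob}
Suppose $l=3$, and put $s=(-1)^{(q-1)/2}=(-1)^{\ord_3q}$. If $E/\cK$ has type
$\mathrm{III}$ or $\mathrm{III}^*$, then $w(E/\cK)=1$. If it has type
$\mathrm{II}$, $\mathrm{IV}$, $\mathrm{IV}^*$ or $\mathrm{II}^*$, if $\Delta$ is
not a square and if $n=v(g(0))$ is prime to $3$, then
$$
  w(E/\cK)=-(\Delta,g(0))_\cK\,\Bigl(\frac n{\FF_q}\Bigr)^{D}s^{D(D-1)/2},
  \qquad D=v(\Delta),
$$
where $(\frac{\cdot}{\FF_q})$ is the quadratic residue symbol.
\end{theorem}

\begin{theorem}
\label{threeloc}
For every elliptic curve $E$ over a local field $\cK$ of characteristic $0$,
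$$
  \sigma(f/\cK)=w(E/\cK,\tau).
$$
\end{theorem}

\begin{proof}
Fix an invariant differential $\omega\ne0$ on $E$, and let $\Omega$ be the wedge of
its four pullbacks to $E^4$. It is a form over $\bar\cK$ on both $A$ and $B$. Since
$\det H=\pm9$, formula \eqref{vol} reads
$$
  z(f/\cK)=|3|^{-2}\int_{B(\cK)}|\Omega|\ \Big/\int_{A(\cK)}|\Omega| .
$$
The factor $|3|^{-2}$ is a rational square, so it does not affect $\sigma$.

\medskip
\emph{Case 1: $G\ne\Sym_3$.}
The restrictions of $\alpha$ and $\beta$ to $G$ are conjugate by a signed
permutation matrix. Indeed, they are equal on $\Cy_3$, and for
$G=\langle(23)\rangle$ one swaps $e_0$ with $e_1$ and negates $e_3$. This gives an
isomorphism $A\cong B$ preserving $|\Omega|$, so $\sigma=1$. Moreover $\tau|_G$
has the form $\mu\oplus\mu^*$, so $w(E/\cK,\tau)=1$.

\medskip
From now on $G=\Sym_3$, so $\cK$ is non-Archimedean. The inertia subgroup of $G$
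is normal with cyclic quotient. It therefore contains $\Cy_3$, and $\cL/\cK$ is a
totally ramified cubic extension. Quadratic twists of Tate curves have a point of
order 2, so $E$ has potentially good reduction.

Apply \eqref{tate} to $E$ and $E_\Delta$ over $\cK$ and $\cL$. The Euler factors
cancel in the ratio of volumes, because $A$ and $B$ are isogenous. The powers of
$|\Delta_\omega|$ also cancel, as does the factor
$|\mathrm{disc}(\cL/\cK)|^{1/2}$ that arises from each Weil restriction. We obtain
\begin{equation}
\label{z}
\begin{gathered}
  z(f/\cK)=|3|^{-2}\,q^N\,
  \frac{c(E_\Delta/\cK)\,c(E/\cL)}{c(E/\cK)\,c(E_\Delta/\cL)},\\
  12N=\delta(E/\cK)-\delta(E_\Delta/\cK)-\delta(E/\cL)+\delta(E_\Delta/\cL).
\end{gathered}
\end{equation}
Note that $N=0$ if $\cK(\sqrt\Delta)/\cK$ is unramified.

\medskip
\emph{Case 2: $G=\Sym_3$ and $l\ne3$.}
The extension $\cK(E[2])/\cK$ is tame, so its inertia group is $\Cy_3$.
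Thus $\cK(\sqrt\Delta)/\cK$ is unramified, and $q\equiv-1\bmod3$ since Frobenius
inverts $\Cy_3$.

Let $V=V_3(E)$. The image $\Gamma$ of $I$ on $V$ is finite and embeds in
$\SL_2(\FF_3)$ \cite{ST}. If the reduction is additive, $E[3]^I$ is the 3-torsion
of the geometric component group. A non-trivial subgroup of $\SL_2(\FF_3)$ fixes a
non-zero vector exactly when it has order 3. So $E$ has type $\mathrm{IV}$ or
$\mathrm{IV}^*$ exactly when $\#\Gamma=3$. In that case just one of $c(E/\cK)$ and
$c(E_\Delta/\cK)$ is 3, because the unramified twist negates the action of
Frobenius on the components. Otherwise both are prime to 3.

Since $9\nmid\#\Gamma$ and $\cL/\cK$ is tamely ramified of degree 3, the image of
inertia over $\cL$ has order prime to 3. So both Tamagawa numbers over $\cL$ are
prime to 3. By \eqref{z}, $\sigma=-1$ exactly when $\#\Gamma=3$.

For the root number, let $U=V\otimes\mu$ with $\mu=\rho$ or
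$\mu=\triv\oplus\epsilon$. Both $U$ and $U^I$ carry perfect alternating pairings
with values in $\Q_3(1)$. The first gives $\varepsilon(U)^2=1$, so that
$\varepsilon(U)=w(E/\cK,\mu)$. The second gives
$\det(-\Frob\mid U^I)=q^{-\frac12\dim U^I}$. Now $\rho$ and $\triv\oplus\epsilon$
have the same semisimplification modulo 3, so Theorem~\ref{deligne} yields
$$
  w(E/\cK,\tau)=(-1)^{\frac12\dim(V\otimes\tau)^I}
  =(-1)^{\dim V^I+\dim(V\otimes\chi)^I},
$$
where $\rho|_I=\chi\oplus\chi^{-1}$. As $\det V$ is unramified, $\dim V^I$ is even,
and $\dim(V\otimes\chi)^I$ is 1 if $V|_I\cong\chi\oplus\chi^{-1}$ and 0 otherwise.
The only cubic characters of $I$ are $\chi^{\pm1}$. So $w(E/\cK,\tau)=-1$ exactly
when $\#\Gamma=3$.

\medskip
\emph{Case 3: $G=\Sym_3$ and $l=3$.}
Let $\theta\in\cL$ be a root of $g=x^3+a_2x^2+a_4x+a_6$. Translate $x$ so that
$n=v_\cL(\theta)$ is as large as possible. Then $3\nmid n$, because $\cL/\cK$ is
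totally ramified. After scaling, $n\in\{1,2,4,5\}$, and
$$
  v(a_2)\ge n/3,\qquad v(a_4)\ge2n/3,\qquad v(a_6)=n .
$$
By Tate's algorithm the type is $\mathrm{II}$, $\mathrm{IV}$, $\mathrm{IV}^*$ or
$\mathrm{II}^*$ respectively, and $\delta(E/\cK)=D=v(\Delta)$. Also $c(E/\cK)$ is 3
if $a_6$ is a square and 1 otherwise. The same applies to $E_\Delta$, whose
constant term is $\Delta a_6$ up to squares. Its invariant $n'\in\{1,2,4,5\}$
satisfies $n'\equiv n+3D\bmod6$, and $\delta(E_\Delta/\cK)=D+2(n'-n)$.

Over $\cL$, each of the two curves has a model $E_{a,b}$ with $0\le v_\cL(b)\le3$.
Integrality of $j$ forces $v_\cL(d)=v_\cL(b)$. So the type is $\mathrm I_0$,
$\mathrm{III}$, $\mathrm I_0^*$ or $\mathrm{III}^*$, with $\delta=0,3,6,9$
respectively, and the Tamagawa number is prime to 3. The types are determined by
$$
  \delta(E/\cL)\equiv3D,\qquad\delta(E_\Delta/\cL)\equiv9D\pmod{12}.
$$

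Suppose $D$ is even. Then $N=0$. Exactly one of $a_6$ and $\Delta a_6$ is a square
if $n$ is even, and neither is if $n$ is odd. So $\sigma=-(-1)^n=-(\Delta,a_6)$.
On the other hand $w(E/\cK)=-(\Delta,a_6)s^{D/2}$ by Theorem~\ref{kob}, while
$w(E_\Delta/\cL)=s^{D/2}$ and $(-1,\Delta)=1$. The claim follows from \eqref{ind}.

Suppose $D$ is odd. Exchanging $E$ and $E_\Delta$ preserves $\sigma$ by \eqref{z},
and preserves $w(E/\cK,\tau)$ because $\tau\otimes\epsilon\cong\tau$. So we may
assume that $n$ is even. Then $c(E_\Delta/\cK)=1$, and $c(E/\cK)=3$ exactly when
$(\Delta,a_6)=1$. The values of $N$ are as follows.
$$
\begin{array}{cc|ccc|c}
n&D\bmod4&\delta(E_\Delta/\cK)&\delta(E/\cL)&\delta(E_\Delta/\cL)&N\\ \hline
2&1&D+6&3&9&0\\
2&3&D+6&9&3&-1\\
4&1&D-6&3&9&1\\
4&3&D-6&9&3&0
\end{array}
$$
In each row $N\equiv\frac n2+\frac{D+1}2\bmod2$, so
$$
  \sigma=-(\Delta,a_6)\,s^{n/2+(D+1)/2}.
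$$
Since $(\frac n{\FF_q})=s^{n/2}$, Theorem~\ref{kob} gives
$w(E/\cK)=-(\Delta,a_6)\,s^{n/2+(D-1)/2}$ and $w(E_\Delta/\cL)=1$. Finally
$(-1,\Delta)=s$, and the claim again follows from \eqref{ind}.
\end{proof}

\begin{corollary}
\label{threeglo}
Let $E$ be an elliptic curve over a number field $K$. If $\Sha(E/K)[3^\infty]$ and
$\Sha(E_\Delta/L)[3^\infty]$ are finite, then
$$
  (-1)^{\rk E/K+\rk E_\Delta/L}=w(E/K)\,w(E_\Delta/L).
$$
\end{corollary}

\begin{proof}
Apply Proposition~\ref{cassels} to $f$. Then use Theorem~\ref{threeloc} and
\eqref{ind} at each place, together with Hilbert reciprocity.
\end{proof}

\section{Parity over number fields}

\begin{theorem}
\label{main}
Let $K$ be a number field and $E/K$ an elliptic curve. If the $2$- and $3$-primary
parts of $\Sha(E/K(E[2]))$ are finite, then
$$
  (-1)^{\rk E/K}=w(E/K).
$$
\end{theorem}

\begin{proof}
Put $F=K(E[2])$, and let $\Delta$ and $L$ be as in \S\ref{sthree}. Each factor of
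$L$ embeds in $F$, and $E_\Delta\cong E$ over $F$. For an elliptic curve $C$ over
an intermediate field $k$ of $F/K$, the kernel of $\Sha(C/k)\to\Sha(C/F)$ lies in
the finite group $H^1(\Gal(F/k),C(F))$. Hence $\Sha(E/K)$ and $\Sha(E_\Delta/L)$
have finite 2- and 3-primary parts.

The curve $E_\Delta$ has a point of order 2 over each factor of $L$. So
Corollaries~\ref{twoglo} and~\ref{threeglo} give
\begin{align*}
  (-1)^{\rk E_\Delta/L}&=w(E_\Delta/L),\\
  (-1)^{\rk E/K+\rk E_\Delta/L}&=w(E/K)\,w(E_\Delta/L).
\end{align*}
Multiplying the two proves the theorem.
\end{proof}

\begin{remark}
The proof uses only the finiteness of $\Sha(E/K)[3^\infty]$ and
$\Sha(E_\Delta/L)[6^\infty]$. The local Theorems~\ref{twoloc} and~\ref{threeloc}
are unconditional. With \eqref{ind}, they express every local root number
$w(E/\cK)$ through Hilbert symbols and the local indices of the two isogenies;
compare \cite{DD} \S8.
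\end{remark}

\end{document}
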